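\documentclass[reprint,onecolumn,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{Relaxed Euler-Maruyama methods of arbitrary order for coloured noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Noise with a short correlation time $\tau$ is usually simulated with independent Wiener increments, and L\'evy increments have recently been proposed to retain its non-Gaussian statistics.
It is proved here that suitably chosen independent increments can reach any order of accuracy.
For every $N$ there is a method with step $h$, using no auxiliary noise variable, whose weak error is $\mathcal O(h^N)$ uniformly for $\tau\le h/M$, where $M$ is a constant.
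The noise may be additive or multiplicative, and need not be Gaussian or Markovian.
Infinite divisibility has to be given up: for telegraph noise, and for every non-constant bounded continuous function of an Ornstein-Uhlenbeck process, L\'evy increments cannot improve on a fixed power of $\tau$.
An explicit second order method is given.
Finally, a master equation is derived with a rigorous remainder, and is used to prove convergence, uniformly in time for periodic non-degenerate systems.
\end{abstract}

\maketitle

\section{Introduction}

The fluctuations that drive physical and biological systems are seldom exactly Gaussian or exactly white \cite{hanggi,tsimring}.
The difference can be the whole effect of interest, as for the current in a ratchet, which vanishes in the white noise limit \cite{doering}.
Resolving the noise, however, forces the time step $h$ below the correlation time $\tau$.

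The classical alternative is the white noise limit \cite{khas,pk}, whose error is generically of order $\sqrt\tau$.
Corrections are known as asymptotic series \cite{ky} and as cumulant expansions of the master equation \cite{vk}.
Truncated beyond second derivatives, the latter no longer describe a random process \cite{pawula}.
Wouters and Gottwald \cite{wg} match short-time Edgeworth coefficients with a surrogate that keeps a fast variable, and test longer times numerically.
For Ornstein-Uhlenbeck noise there are asymptotic preserving schemes \cite{br} and strong error bounds uniform in $\tau$ \cite{brehier}, which also keep the fast variable.
Ho \cite{ho} proposed removing it, by taking $h\gg\tau$ and drawing the Euler-Maruyama increments from a L\'evy process.
That proposal is supported by simulations, without an error bound.
Convergence theorems such as \cite{pt,ks} do not supply one, since they assume that the noise is already a L\'evy process.

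In this paper we determine what independent increments can achieve.
When $h/\tau$ exceeds a constant, they give any prescribed weak order, uniformly in $\tau$ (Theorem~\ref{thm:main}).
To our knowledge, no method of arbitrary order was known in this regime.
When $h/\tau$ is small, or the increments are infinitely divisible, common noises have a finite barrier to the accuracy (Theorem~\ref{thm:barrier}).

The construction combines van Kampen's ordered cumulants \cite{vk}, and the associated initial slip \cite{haake}, with cubature on Wiener space \cite{lv,kusuoka}.
Our Lemma~\ref{lem:interior} adapts an interior point theorem of Hayakawa and Tanaka for Brownian motion \cite{ht}.
The idea that coarse-graining in time can restore positivity also appears in quantum master equations \cite{schaller}.

\section{Relaxed Euler-Maruyama method of arbitrary order}
\label{sec:method}

Consider the evolution in $\mathbb R^D$
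\begin{equation}
\dot X_t=a(X_t)+\frac1{\sqrt\tau}\sum_{i=1}^d b_i(X_t)\,\xi_i(t/\tau),\qquad X_0=x_0 .
\label{eq:model}
\end{equation}
The fields $a,b_i$ and the observable $\varphi$ are smooth, and bounded together with all their derivatives.
The noise $\xi$ is stationary, c\`adl\`ag and centred, with all moments finite.
It is strongly mixing, with a coefficient $\alpha(s)$ that decays faster than every power of $s$.
With angled brackets denoting expectation, put
\[
A_{ij}=\int_0^\infty\av{\xi_i(0)\xi_j(s)}\,ds ,
\]
and assume that $\Sigma=A+A^{\mathsf T}$ is positive definite.
Examples are telegraph noise, and $f(\eta)-\av{f(\eta)}$ for an Ornstein-Uhlenbeck process $\eta$ and a non-constant continuous $f$ of polynomial growth.

One step of the method follows a \emph{pattern}, which is a finite list of drifts and kicks.
A drift of length $s\ge0$ follows the flow of $a$ for time $sh$.
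A kick of size $v\in\mathbb R$ follows the flow of one $b_i$ for time $v\sqrt h$.
The lengths of the drifts add up to one.

\begin{theorem}\label{thm:main}
For every $N\ge1$ there are $M\ge1$, patterns $g_1,\dots,g_J$ and polynomials $p_j,p_j^*$, depending only on $N$ and the law of $\xi$, with the following properties.
For $M\tau\le h\le1$ and $r=\sqrt{\tau/h}$, both $(p_j(r))_j$ and $(p_j^*(r))_j$ are probability vectors.
Start at $x_0$ and apply independent patterns, choosing $g_j$ with probability $p_j^*(r)$ at the first step and $p_j(r)$ at all later steps.
The resulting chain $x_n$ satisfies
\begin{equation}
\big|\av{\varphi(X_t)}-\av{\varphi(x_n)}\big|\le C\big[h^N+(\tau/t)^N\big],\qquad 0<t=nh\le T,
\label{eq:main}
\end{equation}
with $C$ independent of $\tau,h,n$ and $x_0$.
If $a,b_i,\varphi$ are periodic in every coordinate and the $b_i$ span $\mathbb R^D$ at each point, then $C$ is also independent of $T$.
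\end{theorem}

At a fixed time, an error $\Delta\gtrsim\tau^N$ therefore costs $\mathcal O(\Delta^{-1/N})$ steps, however small $\tau$ is.
The choice $h=M\tau$ gives the error $\mathcal O(\tau^N)$.

The finite-time statement covers the decay models of \cite{ho}, driven by coloured noise.
Flows do not depend on coordinates, and affine fields on the line satisfy our bounds in the coordinate $\operatorname{arsinh}x$.
Any smooth compactly supported $\varphi$ is then allowed.
Explicit time dependence is handled by adding $t$ as a coordinate.
Noise without the factor $\tau^{-1/2}$ is handled by multiplying the $b_i$ by $\sqrt\tau$, since for finite $T$ only upper bounds on the fields enter $C$.

The intuition is that, over a step much longer than $\tau$, the statistics to be reproduced are close to Gaussian ones.
Gaussian statistics lie strictly inside the set of those that can be realised, so a small change of the probabilities reaches the target.
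We now make this construction precise. The bound (\ref{eq:main}) is proved in Sec.~\ref{sec:master}.

Fix $m=2N+1$ and write $\eps=\sqrt\tau$.
Take non-commuting letters $e_0,\dots,e_d$, where $e_0$ has weight two and the others have weight one.
Let $\cA$ be the algebra they generate, with all words of weight above $m$ set to zero.
For $g\in\cA$, let $g_n$ be its part of weight $n$ and put $\delta_c g=\sum_n c^ng_n$.
Let $V[g]$ be the differential operator obtained on replacing $e_0$ by $a\cdot\nabla$ and $e_i$ by $b_i\cdot\nabla$.
Then $V[g]V[g']$ and $V[gg']$ differ only by the discarded words.

We identify a pattern with the product $g$, in order of application, of its factors $e^{se_0}$ and $e^{ve_i}$, and call the set of these products $G$.
By Taylor's formula, the map $\Phi_g$ of a pattern satisfies
\begin{equation}
\psi(\Phi_g(x))=V[\delta_{\sqrt h}\,g]\psi(x)+\mathcal O\big(h^{N+1}|\psi|_{m+1}\big),
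\label{eq:taylor}
\end{equation}
where $|\psi|_k$ is the largest supremum norm of the derivatives of orders $1,\dots,k$.
Taking $\psi(x)=x$ gives an explicit update that begins $x+ah+\sum_ib_iL_i$, with $L_i$ the total kick time along $b_i$.
This update also satisfies (\ref{eq:taylor}), so it may be used in place of the flows.

Put $\hat\xi=e_0+\sum_i\xi_ie_i$, and define $S(s,t)\in\cA$ by $\partial_tS=S\,\hat\xi(t)$ and $S(s,s)=1$.
For $\Lambda\in\cA$ without constant term, let
\begin{equation}
Y(s,t)=S(s,t)\big(\hat\xi(t)-\Lambda\big)=\hat\xi(t)-\Lambda+\int_s^t\hat\xi(u)Y(u,t)\,du .
\label{eq:Y}
\end{equation}
One choice of $\Lambda$ makes $Y$ forget the past.

\begin{lemma}\label{lem:decay}
The equation
\begin{equation}
\Lambda=\av{\hat\xi}+\int_0^\infty\av{\hat\xi(0)Y(0,v)}\,dv
\label{eq:Lambda}
\end{equation}
determines $\Lambda$ recursively in the weight.
For all $p>1$ and $\kappa>0$, and every $Z$ depending only on the noise up to time $s\le t$,
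\begin{equation}
|\av{Z\,Y(s,t)}|\le C_{p,\kappa}\|Z\|_p\,(1+t-s)^{-\kappa}.
\label{eq:decay}
\end{equation}
\end{lemma}

\begin{proof}
By stationarity take $s=0$.
We use induction on the weight $n$, starting from $Y_0=0$.
The quantity $U(u,t)=(\hat\xi(u)Y(u,t))_n$ involves only lower weights of $Y$.
Apply the induction hypothesis to $Z\xi_i(u)\in L^{(p+1)/2}$ and to $Z$. This gives, for every $\kappa$,
\begin{equation}
|\av{Z\,U(u,t)}|\le C\|Z\|_p(1+t-u)^{-\kappa},\qquad 0\le u\le t .
\label{eq:U}
\end{equation}
The case $Z=1$ shows that (\ref{eq:Lambda}) defines $\Lambda_n$.
By (\ref{eq:Y}) and stationarity,
\[
Y_n(0,t)=\hat\xi_n(t)-\av{\hat\xi_n}+\int_0^t\big(U(u,t)-\av{U(u,t)}\big)du-\int_t^\infty\av{U(0,v)}\,dv .
\]
Multiply by $Z$ and average.
The last term, and the range $u\le t/2$, are controlled by (\ref{eq:U}).
For $u\ge t/2$, the variable $U(u,t)$ depends only on the noise after time $t/2$, and each of its $L^q$ norms grows at most polynomially in $t$.
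Davydov's inequality \cite{davydov} bounds its covariance with $Z$ by $C\alpha(t/2)^{1-1/p-1/q}\|Z\|_p\|U\|_q$.
For large $q$ this decays faster than every power.
The same inequality handles $\hat\xi_n(t)-\av{\hat\xi_n}$.
\end{proof}

The first terms are $\Lambda_1=0$ and $\Lambda_2=e_0+\sum A_{ij}e_ie_j$, which is the white noise generator.
Let $\bar S(t)=\av{S(0,t)}$ and $y(t)=\av{Y(0,t)}$.
Then $\bar S'=\bar S\Lambda+y$, and $y$ decays faster than every power.
Since $\Lambda$ is nilpotent, we may define the initial slip
\begin{equation}
\Theta=\lim_{t\to\infty}\bar S(t)e^{-t\Lambda}=1+\int_0^\infty y(s)e^{-s\Lambda}\,ds .
\label{eq:slip}
\end{equation}
The targets for a general step and for the first step are
\[
\Gamma(r)=\exp\Big(\sum_{n=2}^m r^{n-2}\Lambda_n\Big),\qquad \Gamma^*(r)=(\delta_r\Theta)\,\Gamma(r).
\]
Both are polynomials in $r$, equal to $e^{\Lambda_2}$ at $r=0$.

Let $\cB$ be the unital subalgebra generated by the iterated commutators $\ad_{e_0}^je_i$, with $j\ge0$ and $i\ge1$.
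Let $\cP$ be the affine space of elements of $\cB e^{e_0}$ with constant term one.

\begin{lemma}\label{lem:interior}
The set $G$ and the targets $\Gamma(r),\Gamma^*(r)$ lie in $\cP$.
Relative to $\cP$, the point $e^{\Lambda_2}$ is interior to the convex hull of $G$.
\end{lemma}

\begin{proof}
The algebra $\cB$ is graded and stable under conjugation by $e^{te_0}$.
If $g'=g\,(e_0+\beta(t))$ with $\beta(t)\in\cB$ and $g(0)=1$, then $ge^{-te_0}$ solves a linear equation in $\cB$.
Hence $g(t)\in\cB e^{te_0}$.
In particular $\bar S(t)\in\cB e^{te_0}$, which gives $\bar S^{-1}\bar S'\in e_0+\cB$.
Since $\bar S^{-1}$ grows at most polynomially, $\bar S^{-1}\bar S'=\Lambda+\bar S^{-1}y\to\Lambda$.
Thus $\Lambda\in e_0+\cB$, and then $\Theta\in\cB$ by (\ref{eq:slip}).
As $\cB$ is graded, both targets lie in $\cP$.

For $x=e_0$ or $x=\Lambda_2$, and $0<t_1<\dots<t_n<1$, consider
\begin{equation}
e^{t_1x}e^{v_1e_{i_1}}e^{(t_2-t_1)x}\cdots e^{v_ne_{i_n}}e^{(1-t_n)x}
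=\Big[\prod_{l=1}^n\exp\big(v_l\,e^{t_l\ad_x}e_{i_l}\big)\Big]e^x .
\label{eq:products}
\end{equation}
These products are polynomials in $(t_l,v_l)$, so their span contains all their coefficients.
Among the coefficients are non-zero multiples of all $\prod_l(\ad_x^{j_l}e_{i_l})\,e^x$.
The $\ad_x^je_i$ generate $\cB$ for both choices of $x$, because $\Lambda_2-e_0$ is a polynomial in $e_1,\dots,e_d$.
The span is therefore $\cB e^x=\cB e^{e_0}$.
The case $x=e_0$ shows that the affine hull of $G$ is $\cP$.

Suppose that $e^{\Lambda_2}$ is not an interior point.
Then some non-zero linear form $\ell$ on $\cB e^{e_0}$ has $\ell\ge0$ on $G$ and $\ell(e^{\Lambda_2})\le0$.
Let $W$ be a Brownian motion with covariance $\Sigma$, put $z=\frac12\sum A_{ij}[e_i,e_j]$, and solve
\[
dg=g\Big((e_0+z)\,dt+\sum_ie_i\circ dW^i\Big),\qquad g(0)=1 .
\]
Then $\av{g(1)}=e^{\Lambda_2}$.
The iterated Stratonovich integrals in $g(1)$ are limits of those of piecewise linear interpolations of $W$.
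For such paths, the Trotter and commutator product formulas put the solution in the closure of $G$.
Hence $\ell(g(1))\ge0$, and so $\ell(g(1))=0$ almost surely.

As $\Sigma$ is invertible, the Cameron-Martin theorem shows that this stays true when a piecewise constant drift is added to $W$.
Averaging gives $\ell\big(\prod_le^{s_l(\Lambda_2+w_l\cdot e)}\big)=0$ for all $w_l\in\mathbb R^d$ and all $s_l>0$ with sum one.
Take $w_l=0$ on alternate intervals, and shrink the others with $s_lw_l$ fixed.
Then $\ell$ vanishes on all products (\ref{eq:products}) with $x=\Lambda_2$.
These span $\cB e^{e_0}$, which is a contradiction.
\end{proof}

We can now choose finitely many patterns whose convex hull has $e^{\Lambda_2}$ in its interior.
Then $e^{\Lambda_2}=\sum_jp_j^0g_j$ for a probability vector with all $p_j^0>0$.
The map $p\mapsto\sum_jp_jg_j$ sends the plane $\sum_jp_j=1$ onto $\cP$, so it has an affine right inverse taking $e^{\Lambda_2}$ to $p^0$.
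Applying this inverse to the targets gives polynomials $p_j,p_j^*$, each family summing to one, with
\begin{equation}
\sum_jp_j(r)g_j=\Gamma(r),\qquad \sum_jp_j^*(r)g_j=\Gamma^*(r).
\label{eq:match}
\end{equation}
They are positive at $r=0$, and hence for $r\le M^{-1/2}$ with some $M\ge 1$.
This defines the method.

\section{Comparison with L\'evy increments for additive noise}

We compare methods on the simplest system, $D=d=1$, $a=0$, $b=1$, $x_0=0$.
Let $c_n/n!$ be the coefficient of $e_1^n$ in $\Lambda$.
Setting $e_0=0$ in (\ref{eq:slip}) shows that $c_n$ is the long-time growth rate of the $n$th cumulant of $\int_0^t\xi$.
Define the Hankel matrices $H_k=(c_{p+q+2})_{0\le p,q\le k}$.

\begin{theorem}\label{thm:barrier}
Suppose that $H_k$ is not positive semidefinite.
There are $\mu,c,\tau_0,\theta_*>0$ such that the following holds for $\tau\le\tau_0$.
Let $Z_1,Z_2$ be real random variables such that $Z_2-Z_1$ is independent of $Z_1$ and is a sum of $n\ge1/(\mu\tau)$ independent, identically distributed terms. Then
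\[
\Delta:=\max_{t=1,2}\ \max_{1\le j\le k+1}\big|\av{e^{ij\theta_*Z_t}}-\av{e^{ij\theta_*X_t}}\big|\ge c\,\tau^k .
\]
\end{theorem}

This covers every random walk with step $h=1/n\le\mu\tau$, whatever its first step.
It also covers L\'evy increments at any step size, since these can be divided into arbitrarily many terms.
The laws may depend on $\tau$ in any way.

\begin{proof}
Take $N=k+1$ and put $\lambda(z)=\sum_{l=2}^mc_lz^l/l!$.
The master equation (\ref{eq:master}), proved independently below, gives for fixed $\theta$
\[
\av{e^{i\theta X_1}}\to e^{-c_2\theta^2/2},\qquad
\av{e^{i\theta X_2}}=e^{\lambda(i\eps\theta)/\tau}\av{e^{i\theta X_1}}+\mathcal O(\tau^{k+1}).
\]
Let $\theta_j=j\theta_*$, with $c_2\theta_{k+1}^2=1/4$.
We may assume $\Delta\le\tau^k$, and we write $\Delta'=\Delta+\tau^{k+1}$.
If $\zeta$ is one of the $n$ terms and $\chi$ is its characteristic function, then
$\chi(\theta_j)^n=e^{\lambda(i\eps\theta_j)/\tau}(1+\mathcal O(\Delta'))$ for $|j|\le k+1$.

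The matrix
\[
R_{jl}=\frac{\chi(\theta_j-\theta_l)}{\chi(\theta_j)\chi(-\theta_l)}-1,\qquad 1\le j,l\le k+1,
\]
is the covariance matrix of the variables $e^{i\theta_j\zeta}/\chi(\theta_j)$, so it is positive semidefinite.
Put $Q(\theta,\theta')=\lambda(i\theta-i\theta')-\lambda(i\theta)-\lambda(-i\theta')$. Then
\[
(1+R_{jl})^n=e^{q_{jl}}(1+\mathcal O(\Delta')),\qquad q_{jl}=Q(\eps\theta_j,\eps\theta_l)/\tau\to c_2\theta_j\theta_l\le\tfrac14 .
\]
For small $\tau$ the diagonal entries obey $0\le nR_{jj}\le e^{1/3}-1<2/5$.
By Cauchy-Schwarz $n|R_{jl}|\le2/5$, and so $|n\log(1+R_{jl})|\le2/3$.
There is thus no ambiguity of branch, and $n\log(1+R_{jl})=q_{jl}+\mathcal O(\Delta')$.
With $\nu=1/(n\tau)\le\mu$ this reads
\[
nR_{jl}=\tau^{-1}F_\nu(\eps\theta_j,\eps\theta_l)+\mathcal O(\Delta'),\qquad
F_\nu=\frac{e^{\nu Q}-1}{\nu}=\sum_{p,q\ge1}f_{pq}(\nu)\frac{(i\theta)^p(-i\theta')^q}{p!\,q!}.
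\]
The entire functions $F_\nu$ are locally bounded uniformly in $\nu\le1$, and $f_{pq}(\nu)\to c_{p+q}$ as $\nu\to0$ when $p+q\le m$.
By hypothesis we can fix a real vector $v$ and $\mu\le1$ with $\sum_{p,q=1}^{k+1}f_{pq}(\nu)v_pv_q\le-1$ for all $\nu\le\mu$.
The Vandermonde system
\[
\sum_{j=1}^{k+1}\beta_j\frac{(i\theta_j)^p}{p!}=\eps^{k+1-p}v_p,\qquad 1\le p\le k+1,
\]
has a solution that stays bounded as $\eps\to0$.
The sum $\sum_j\beta_j(i\eps\theta_j)^p/p!$ then equals $\eps^{k+1}v_p$ for $p\le k+1$, and is of order $\eps^p$ for larger $p$. Hence
\[
0\le\sum_{j,l}\beta_j\bar\beta_l\,nR_{jl}\le-\tau^k+\mathcal O(\tau^{k+1/2})+\mathcal O(\Delta),
\]
which proves the claim.
\end{proof}

The exponent is sharp when $H_{k-1}$ is positive definite.
Gauss quadrature then gives a positive measure $\sigma$ on $k$ points whose moments of orders $0,\dots,2k-1$ are $c_2,\dots,c_{2k+1}$ \cite{akhiezer}.
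The L\'evy exponent $\tau^{-1}\int(e^{i\eps\theta x}-1-i\eps\theta x)x^{-2}\sigma(dx)$ equals $\lambda(i\eps\theta)/\tau+\mathcal O(\tau^k)$.

For Markov noise, the $c_n$ are the derivatives at zero of the principal eigenvalue $\lambda_\infty(z)$ of the generator plus $z\xi$.
For telegraph noise with values $\pm1$ and covariance $e^{-|s|}$, we have $\lambda_\infty(z)=\sqrt{z^2+1/4}-1/2$.
Thus $c_4=-24$ and $k=1$.
No L\'evy process improves on the order $\tau$, which the Wiener process already attains for this symmetric noise.
It also follows that a condition $h\ge\mu\tau$ cannot be dropped from Theorem~\ref{thm:main}.

Now let $\xi=f(\eta)-\av{f(\eta)}$, with $\eta$ an Ornstein-Uhlenbeck process and $f$ bounded, continuous and non-constant.
The cosine nonlinearity of \cite{ho} is an example.
The principal eigenvalue is simple and isolated for every real $z$, so $\lambda_\infty$ is real analytic on $\mathbb R$ \cite{kato}.
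It also satisfies $|\lambda_\infty(z)|\le|z|\sup|\xi|$.

Suppose that every $H_k$ were positive semidefinite.
Hamburger's theorem \cite{akhiezer} would give a positive measure $\sigma$ of mass $c_2>0$ with $\lambda_\infty''(z)=\int e^{zx}\sigma(dx)$ near zero.
The Laplace transform of a positive measure is singular at any finite end of its real interval of convergence \cite{widder}, so this identity would hold on all of $\mathbb R$.
Then $\lambda_\infty''(z)+\lambda_\infty''(-z)\ge2c_2$, contradicting the linear bound.
Every such noise therefore has a finite barrier for L\'evy increments, while Theorem~\ref{thm:main} gives $\mathcal O(\tau^N)$ for every $N$.

\section{Explicit methods for multiplicative noise}

We now take $d=1$ with general $a$ and $b$, and write out the first two orders.
The proof in Sec.~\ref{sec:master} uses only two properties of the steps.
They are patterns with a bounded number of moves and bounded kick sizes.
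They satisfy (\ref{eq:match}), which for the first step is needed only up to weight $2N-1$.

Let $E=[e_0,e_1]$ and
\[
\rho_1=\int_0^\infty s\,\av{\xi(-s)\xi(0)}\,ds,\qquad
(\rho_2,\rho_3)=\iint_{0<s'<s}(s,s')\,\av{\xi(-s)\xi(-s')\xi(0)}\,ds'\,ds .
\]
Factor $e^{te_0}$ out of $S(0,t)$ on the left.
A letter $e_1$ at time $t-s$ then becomes $e^{-s\ad_{e_0}}e_1=e_1-sE+\dots$.
Expanding $\Lambda=\lim\bar S^{-1}\bar S'$ up to weight five gives
\begin{equation}
\Lambda=e_0+\sum_{n=2}^5\frac{c_n}{n!}e_1^n-\rho_1Ee_1-\rho_2Ee_1^2-\rho_3e_1Ee_1 .
\label{eq:five}
\end{equation}

For $N=1$ it is enough to follow $b$ for a time $L$ and then $a$ for a time $h$.
Here $L$ is a two-point variable with mean zero, variance $c_2h$ and third moment $c_3h\sqrt\tau$.
In one dimension the explicit update is
\[
x+ah+bL+\tfrac12bb'L^2+\tfrac16b(bb')'L^3 ,
\]
and the error is $\mathcal O(h)$ for all $\tau\le h$.
The update of \cite{ho} stops at $bL$.
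With centred increments it omits the Wong-Zakai drift $c_2bb'/2$, which is an error of order one for Eq.~(\ref{eq:model}) when $b$ is not constant.

For $N=2$, follow $b$ for a time $L_1$, then $a$ for a time $h$, then $b$ for a time $L_2$.
The two kicks are centred and correlated.
Their sum has $n$th cumulant $c_nh\tau^{n/2-1}$ for $2\le n\le5$, and
\begin{equation}
\begin{gathered}
\av{L_1L_2}=\rho_1\tau,\qquad \av{L_1^2-L_2^2}=2\rho_1\tau,\qquad \av{L_1^3-L_2^3}=6\rho_2\tau^{3/2},\\
\av{L_1^2L_2}=2\rho_3\tau^{3/2},\qquad \av{L_1L_2^2}=2(\rho_2-\rho_3)\tau^{3/2}.
\end{gathered}
\label{eq:moments}
\end{equation}
The first step uses $L_2=0$ and a centred two-point $L_1$, with variance $c_2h-2\rho_1\tau$ and third moment $c_3h\sqrt\tau-6\rho_2\tau^{3/2}$.

To verify this, remove a factor $e^{he_0/2}$ from each side of the step and of its target $\delta_{\sqrt h}\Gamma(r)$.
By the Strang splitting formula, the target becomes $\exp(h(\tau^{-1}\delta_\eps\Lambda-e_0))$ up to weight five.
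The step becomes $e^{L_1B_-}e^{L_2B_+}$, with $B_\pm=e_1\pm\frac h2E+\frac{h^2}8[e_0,E]$.
The powers of $e_1$ match by the cumulant conditions, and the terms linear in the kicks vanish on averaging.
The remaining coefficients are
\begin{align*}
Ee_1,\ e_1E:&\quad \tfrac h4\av{L_2^2-L_1^2\mp2L_1L_2},\\
Ee_1^2,\ e_1^2E:&\quad \tfrac h{12}\av{L_2^3-L_1^3\mp3L_1^2L_2\mp3L_1L_2^2},\\
e_1Ee_1:&\quad \tfrac h{12}\av{L_2^3-L_1^3-3L_1^2L_2+3L_1L_2^2}.
\end{align*}
By (\ref{eq:moments}) these equal $-h\tau\rho_1$, $0$, $-h\tau^{3/2}\rho_2$, $0$ and $-h\tau^{3/2}\rho_3$, as (\ref{eq:five}) requires.
The first step matches because $\Theta=1-\rho_1e_1^2-\rho_2e_1^3$ up to weight three.

Such a pair exists when $h/\tau$ is large enough.
At $r=0$ the conditions on $(L_1,L_2)/\sqrt h$ are met by two independent Gaussians of variance $c_2/2$.
They are therefore met by the product of two six-point Gauss-Hermite rules.
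Polynomials of degree at most five are determined by their values on these $36$ nodes, so the positive weights can be adjusted by solving a linear system.

As an example, take the quadratic noise $\xi=\eta^2-1$, where $\eta$ has covariance $e^{-|s|}$.
Its correlations in the integrals above are $2e^{-2s}$ and $8e^{-2s}$, and $\lambda_\infty(z)=(1-\sqrt{1-4z})/2-z$.
The method is then specified by $(c_2,\dots,c_5)=(2,12,120,1680)$ and $(\rho_1,\rho_2,\rho_3)=(\frac12,2,1)$.

\section{Master equation and convergence}
\label{sec:master}

Write $V_\eps[g]=V[\delta_\eps g]$, and define
\[
\cL=\tau^{-1}V_\eps[\Lambda]=\sum_{j=0}^{2N-1}\eps^j\cL_j,\qquad \cL_j=V[\Lambda_{j+2}].
\]
We claim that, uniformly in $t\ge0$ and $x_0$,
\begin{equation}
\frac d{dt}\av{\psi(X_t)}=\av{\cL\psi(X_t)}+\tau^{-1}V_\eps[y(t/\tau)]\psi(x_0)+\mathcal O\big(\tau^N|\psi|_{m+1}\big).
\label{eq:master}
\end{equation}
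This is the ordered cumulant expansion of \cite{vk} in weak form, with an initial layer and a remainder.
The proof is a version of the perturbed test function method \cite{kushner}.

In the fast time, $x(s)=X_{\tau s}$ obeys $\frac d{ds}\psi(x(s))=V_\eps[\hat\xi(s)]\psi(x(s))$.
Fix $s_1=t/\tau$ and put $F(s)=V_\eps[Y(s,s_1)]\psi(x(s))$.
By (\ref{eq:Y}),
\[
F'(s)=\Big(V_\eps[\hat\xi(s)]\,V_\eps[Y(s,s_1)]-V_\eps[\hat\xi(s)Y(s,s_1)]\Big)\psi(x(s)).
\]
Only words of weight $m+1$ or $m+2$ survive.
Each term is therefore $\eps^{m+1}$ or $\eps^{m+2}$ times a coefficient of $Y(s,s_1)$ times a variable $Z$.
This variable depends only on the noise up to time $s$, and $\|Z\|_2\le C|\psi|_{m+1}$.
Lemma~\ref{lem:decay} gives $|\av{F'(s)}|\le C\eps^{m+1}|\psi|_{m+1}(1+s_1-s)^{-2}$.
At the end points,
\[
\av{F(0)}=V_\eps[y(s_1)]\psi(x_0),\qquad \av{F(s_1)}=\tau\Big(\frac d{dt}\av{\psi(X_t)}-\av{\cL\psi(X_t)}\Big).
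\]
Integrating over $[0,s_1]$ and using $\eps^{m+1}=\tau^{N+1}$ proves (\ref{eq:master}).

The equation $\partial_tu=\cL u$ may be ill posed, so we solve it only approximately.
The operator $\cL_0$ generates a diffusion, with semigroup $P_t$.
We use two standard facts.
For $t\le T$ and every $k$, $\|P_t\psi\|_{C^k}\le C\|\psi\|_{C^k}$ \cite{kunita}.
In the periodic case of Theorem~\ref{thm:main} the diffusion is elliptic on a torus.
Exponential ergodicity \cite{blp} and parabolic smoothing then give $\gamma>0$ with $|P_t\psi|_k\le C_ke^{-\gamma t}\|\psi\|_{C^k}$ for all $t$.
Put $\omega(t)=e^{-\gamma t/2}$ in that case, and $\omega=1$ on $[0,T]$ otherwise.

Define
\[
u_0(t)=P_t\varphi,\qquad u_j(t)=\sum_{i=1}^j\int_0^tP_{t-s}\cL_iu_{j-i}(s)\,ds,\qquad u=\sum_{j=0}^{2N-1}\eps^ju_j .
\]
Then $u(0)=\varphi$ and $\partial_tu-\cL u=-\sum_{i+j\ge2N}\eps^{i+j}\cL_iu_j$.
Every $\cL_i$ annihilates constants, so induction on $j$ gives, for all fixed $k,l\ge1$,
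\[
|u(t)|_k+\|\partial_t^lu(t)\|_{C^k}\le C\omega(t),\qquad
\|\partial_t^lu(t)-\cL^lu(t)\|_{C^k}\le C\tau^N\omega(t).
\]
Taylor's formula then gives, in each $C^k$ norm and for either sign of $s$,
\begin{equation}
u(t+s)=\sum_{l=0}^N\frac{s^l}{l!}\cL^lu(t)+\mathcal O\Big(\big(|s|^{N+1}+\tau^N|s|\big)\,\omega(\min\{t,t+s\})\Big).
\label{eq:time}
\end{equation}

\begin{proof}[Proof of Eq.~(\ref{eq:main})]
We compare both processes with $V_\eps[\Theta]u(t)$.
First differentiate $\av{u(t-s,X_s)}$ in $s$, apply (\ref{eq:master}), and integrate.
Since $\omega$ is integrable,
\[
\av{\varphi(X_t)}=u(t,x_0)+\int_0^{t/\tau}V_\eps[y(s)]\,u(t-\tau s)(x_0)\,ds+\mathcal O(\tau^N).
\]
Insert (\ref{eq:time}), use $\tau\cL=V_\eps[\Lambda]$, and discard the words of weight above $m$.
The integrand becomes $V_\eps[y(s)e^{-s\Lambda}]u(t)(x_0)$, up to $C\tau^{N+1}(1+s)^{N+1}|y(s)|$.
As $y$ decays faster than every power, extending the integral to infinity costs $\mathcal O((\tau/t)^N)$.
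By (\ref{eq:slip}),
\begin{equation}
\av{\varphi(X_t)}=V_\eps[\Theta]u(t)(x_0)+\mathcal O\big(\tau^N+(\tau/t)^N\big).
\label{eq:exact}
\end{equation}

Now let $\cK$ and $\cK_*$ be the Markov operators of a general step and of the first step.
We have
\[
\delta_{\sqrt h}\Gamma(r)=\exp(h\tau^{-1}\delta_\eps\Lambda),\qquad
\delta_{\sqrt h}\Gamma^*(r)=(\delta_\eps\Theta)\exp(h\tau^{-1}\delta_\eps\Lambda).
\]
Because $\tau\le h$, every discarded word has a coefficient $\mathcal O(h^{N+1})$.
Equations (\ref{eq:taylor}) and (\ref{eq:match}) therefore give, for some $k=k(N)$,
\[
\cK\psi=\sum_{l=0}^N\frac{h^l}{l!}\cL^l\psi+\mathcal O(h^{N+1}|\psi|_k),\qquad
\cK_*\psi=V_\eps[\Theta]\sum_{l=0}^N\frac{h^l}{l!}\cL^l\psi+\mathcal O(h^N|\psi|_k).
\]
The second estimate needs the match only up to weight $2N-1$.
With (\ref{eq:time}),
\[
\|\cK u(s)-u(s+h)\|_\infty\le Ch^{N+1}\omega(s),\qquad
\|\cK_*u(s)-V_\eps[\Theta]u(s+h)\|_\infty\le Ch^N .
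\]
The probabilities are non-negative, so $\cK$ and $\cK_*$ are contractions in the supremum norm.
Summing the first estimate gives $\|\cK^{n-1}\varphi-u(t-h)\|_\infty\le Ch^N$.
The second then gives
\[
\av{\varphi(x_n)}=\cK_*\cK^{n-1}\varphi(x_0)=V_\eps[\Theta]u(t)(x_0)+\mathcal O(h^N).
\]
Comparison with (\ref{eq:exact}) completes the proof.
In the periodic case $\int\omega$ and $h\sum_j\omega(jh)$ are bounded independently of $T$, and hence so is $C$.
\end{proof}

\section{Discussion}

We have shown that short-correlated noise can be replaced by independent increments to any weak order.
The memory is carried by correlations between the kicks inside one step, and by a modified first step.
This does not contradict Pawula's theorem, which concerns generators in continuous time.
Our chain exists only for $h\ge M\tau$, and Theorem~\ref{thm:barrier} shows that a restriction of this kind is necessary.
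The infinite divisibility required in \cite{ho} is what limits the accuracy.

The results concern smooth observables at a single time.
They say nothing about pathwise errors or the relative accuracy of far tails, and we have not estimated how $M$ and $J$ grow with $N$.
The law of $\xi$ is fixed as $\tau\to0$ and does not depend on $X$.
Noise that degenerates into rare large spikes is a different regime, in which L\'evy increments remain natural.
Within our setting, the probabilities can be computed once from the correlation functions of the noise and then used for any $a$ and $b_i$.

\end{document}
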